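# Real conics tangent to surfaces in space

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study how many of the conics in $\mathbb P^3$ that meet given lines and touch given surfaces can be real. We show that all of them can be real if at least one of the eight constraints is a line and at most six are non-planar surfaces. The degrees of the surfaces are arbitrary. For instance, all $381184$ conics meeting two lines and tangent to six quadrics can be real. For Schubert's $4407296$ conics tangent to eight quadrics we obtain only a lower bound.

## 1. Introduction

Fulton asked how many solutions of a classical enumerative problem can be real [Fu, §7.2]. A problem is called *fully real* if all its complex solutions are real for some nonempty open set of real data. The best known example is Steiner's problem of the $3264$ plane conics tangent to five conics, treated by Fulton and by Ronga, Tognoli and Vust [RTV]. This paper deals with its analogue for conics in space, which depend on eight parameters.

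**Theorem 1.1.** *Let $1\le k\le 8$, and let $d_1,\dots,d_{8-k}$ be positive integers, at most six of which exceed $1$. Then the problem of the conics in $\mathbb P^3$ that meet $k$ lines and are tangent to surfaces of degrees $d_1,\dots,d_{8-k}$ is fully real.*

**Corollary 1.2.** *All $381184$ conics meeting two lines and tangent to six quadrics can be real. The same holds for the $275712$ conics meeting a line and tangent to a plane and six quadrics.*

Earlier results on space conics concern incidence conditions. Brugallé and Mikhalkin proved that the $92$ conics meeting eight lines can be real [BM]. Brugallé and Puignau extended this to conics meeting linear subspaces of $\mathbb P^n$, and pointed to tangency conditions as a further problem [BP]. Theorem 1.1 answers that problem for conics in $\mathbb P^3$ in the stated range. We know of no earlier full reality result for space conics tangent to non-linear surfaces.

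For comparison, Sottile and Theobald treated linear spaces tangent to quadrics [ST]. Brysiewicz, Fevola and Sturmfels verified full reality for most problems of quadric surfaces tangent to points, lines and planes, and conjectured it for tangency to nine quadrics [BFS]. Tangency can also force non-real solutions in natural degenerations, as happens for circles tangent to three conics [Br, LLXY].

We do not settle the problem of eight quadrics. For it we prove the following.

**Theorem 1.3.** *There are eight real quadrics such that at least $2528256$ of the $4407296$ conics tangent to them are real.*

As in [RTV], we degenerate each surface to a flag. The difficulty is to make many problems about the same flags real at once. We move three flags close to one line and three others close to a second line. This is a degeneration in the spirit of floor decomposition [BM, BP], with two axes in place of a point and a plane. The limits of the solutions include double lines and line pairs. We solve for leading terms near each axis separately and multiply the local numbers of lifts, as is usual in tropical lifting (see for example [LM]). Five local types occur, with $18$, $3$, $28$, $23$ and $8$ real lifts. The two remaining conditions reduce to linear and quadratic equations.

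Section 2 sets up coordinates and passes from flags to surfaces. Section 3 computes the local lifts. Section 4 contains the count and the proofs of the theorems. Section 5 explains where the construction stops.

## 2. Preliminaries

### 2.1. The complex counts

Write $\nu$ for the condition that a conic meets a line, and $\mu$ for the condition that it is tangent to a plane. Schubert's numbers [Sch] are
$$\mu^{8-j}\nu^j=4,\ 8,\ 16,\ 32,\ 64,\ 104,\ 128,\ 116,\ 92\qquad(j=0,\dots,8).$$
In particular
$$\nu^2(\mu+\nu)^6=5956,\qquad \mu\nu(\mu+\nu)^6=4308. \tag{1}$$
By the contact theorem [FKM], the number of smooth conics meeting $k$ general lines and tangent to general surfaces of degrees $d_i$ is
$$\nu^k\prod_i\bigl(d_i\,\mu+d_i(d_i-1)\,\nu\bigr), \tag{2}$$
and each of these conics has a single point of contact with each constraint.

A *flag* is a line $\Lambda$ contained in a plane $H$. Given several flags, a *word* selects from each one either the condition $\nu(\Lambda)$ or the condition $\mu(H)$. A solution is *simple* if the Jacobian of the eight conditions is invertible. We always regard the points of contact as part of a solution.

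Simple real solutions persist under small real perturbations of the data. For general flags, a dimension count shows that every solution is a smooth conic, solves only one word, and has unique points of contact. So it is enough to construct distinct simple real solutions for special flags.

### 2.2. From flags to surfaces

The following is a version of the splitting argument in [RTV].

**Lemma 2.1.** *Fix general real flags and integers $d_i\ge1$. There are real surfaces of degrees $d_i$, close to the flags, with the following property. Each simple real solution of a word gives rise to $\prod n_i$ simple real conics tangent to the surfaces. Here $n_i=d_i$ if the word selects $\mu$ from the $i$-th flag, and $n_i=d_i(d_i-1)$ if it selects $\nu$.*

*Proof.* It suffices to treat one flag, with $d=d_i$. Take $d$ general real lines in the plane with coordinates $(Y_0:Y_1:Y_2)$. By Brusotti's theorem [Bru], we can smooth their union so that near each node there are two real tangents through $(1:0:0)$. We obtain a curve $G=0$ with $d$ distinct real points on $Y_2=0$ and $d(d-1)$ simple real tangents through $(1:0:0)$.

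Choose general coordinates with $H=\{y_0=0\}$ and $\Lambda=\{y_0=y_1=0\}$, and consider the surface $G(y_0,\kappa y_1,\kappa^2y_2)=0$ for small $\kappa>0$.

Away from $\Lambda$, this surface consists of $d$ real analytic sheets that converge to $H$. So near a $\mu$-solution, the tangency condition has $d$ real branches converging to $\mu(H)$ in the $C^1$ sense.

Near a $\nu$-solution, write the conic locally as $y_1/y_2=h(y_0/y_2)$. The condition $\nu(\Lambda)$ is $h(0)=0$. Put $h(0)=\kappa X$ and $y_0/y_2=\kappa^2Y$. At $\kappa=0$ the tangency equations become
$$G(Y,X,1)=\partial_YG(Y,X,1)=0,$$
which have $d(d-1)$ simple real solutions. This gives $d(d-1)$ real branches converging to $\nu(\Lambda)$.

Now apply the implicit function theorem, and perturb the surfaces to general smooth ones. ∎

### 2.3. Charts

Let $B_\rho\subset\mathbb P^2$ be the curve $ab=\rho^2c^2$. A *map* is a quadruple $x=(x_0,x_1,x_2,x_3)$ of real linear forms in $a,b,c$ with no common zero on $B_\rho$. For $\rho=1$ we put $(a,b,c)=(w^2,1,w)$ and write the $x_i$ as polynomials in $w$. For $\rho=0$ the source is a pair of lines with node $(0,0,1)$. We write
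$$f=(x_0,x_1),\qquad g=(x_2,x_3),\qquad w_1=(1,0,0),\qquad w_2=(0,1,0).$$
If a plane pulls back to $\alpha a+\beta b+\gamma c$, then the condition of tangency is
$$\gamma^2=4\rho^2\alpha\beta. \tag{3}$$

Reparametrizations are generated by rescalings of $a,b,c$, the exchange of $a$ and $b$, and the substitutions
$$(a,b,c)\mapsto(a,\ b+2\lambda\rho^2c+\lambda^2\rho^2a,\ c+\lambda a).$$
They allow us to move any two real points close to $w_1,w_2$ exactly to $w_1,w_2$, analytically in all the data, including at $\rho=0$.

A slice to the reparametrizations through a map $x$ has dimension $8$. It is the usual chart of the space of stable maps [FP], with smoothing parameter $\rho^2$. Two points of the slice with $\rho>0$ give the same stable map only if they differ by an automorphism of $x$. For the maps below, $|\operatorname{Aut}x|=2$ if $x$ is a double cover of a line, and $|\operatorname{Aut}x|=1$ otherwise.

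## 3. Lifting conics along three flags near a line

Put
$$(X_m,A_m,B_m)=(0,0,0),\quad(1,-1,-2),\quad(3,-4,-24)\qquad\text{for }m=1,2,3.$$
For $0<t\ll\varepsilon\ll1$ define
$$\ell_m=x_1-t(X_mx_2+\varepsilon A_mx_3),\qquad k_m=x_0-t\varepsilon(X_m^2x_2+\varepsilon B_mx_3).$$
Our first three flags are
$$\Lambda_m=\{\ell_m=k_m=0\}\ \subset\ H_m=\{k_m=2\varepsilon X_m\ell_m\}.$$
They are close to the line $f=0$.

We consider five types of maps. Each is given by a normal form, up to reparametrization and a common sign, together with open conditions.

| Type $\Sigma$ | Normal form | Open conditions | $m(\Sigma)$ |
|---|---|---|---|
| $\Pi$ | $x_0=0,\ x_1=c$ | $x_2(w_1)\,x_2(w_2)>0$ | 18 |
| $R$ | $x_0=c,\ x_1=\lambda c,\ x_2(w_1)=0$ | none | 3 |
| $E$ | $x_0=\beta b,\ x_1=c+\beta'b,\ g(w_1)=(0,1)$ | $\beta>0$ | 8 |
| $D$ | $\rho=1,\ f=vw^2$ | $v_0\,x_2(0)>0$ | 28 |
| $N$ | $\rho=0,\ f=va+v'b$ | $v,v'$ independent, $v_0v_0'>0$, $x_2(\text{node})\ne0$ | 23 |

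Here $v=(v_0,v_1)$ and $v'=(v_0',v_1')$ lie in $\mathbb R^2$. In type $R$, the choice of the zero $w_1$ of $x_0$ is part of the data. Each type is a submanifold of codimension $3$, and the types are mutually exclusive.

**Theorem 3.1.** *Near a map of type $\Sigma$ there are $m(\Sigma)$ real submanifolds of codimension $3$, called* sheets, *with the following properties.*

1. *Each sheet belongs to a word in the flags $1,2,3$. Where $\rho>0$, its points satisfy the three conditions of that word, and these conditions are transversal.*
2. *Where $\rho>0$, different sheets give different solutions.*
3. *Each sheet converges to $\Sigma$ in the $C^1$ sense, as first $t\to0$ and then $\varepsilon\to0$.*

*For $\Sigma=N$ we have $\rho>0$ on every sheet.*

*Proof.* In each case we rescale three coordinates transversal to $\Sigma$ and regard the other coordinates as parameters. We then show that the rescaled equations have $m(\Sigma)$ simple real solutions in the limit. The implicit function theorem turns these into graphs over the parameters, and these graphs are the sheets. The five cases are Propositions 3.2, 3.3, 3.4 and 3.6 below. ∎

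**Proposition 3.2.** *Theorem 3.1 holds for type $\Pi$.*

*Proof.* Normalize $x_1=c$ and write $x_0=\varepsilon\bigl(sc+t(q_1a+q_2b)\bigr)$, with unknowns $s,q_1,q_2$.

The form $\ell_m$ has a unique zero near $w_i$. There $c=O(t)$, and the small one of $a,b$ is $O(t^2)$. Evaluate $k_m/(t\varepsilon)$ at this zero. At $t=\varepsilon=0$, meeting $\Lambda_m$ near $w_i$ becomes
$$q_i=(X_m^2-sX_m)\,x_2(w_i). \tag{4}$$

For the word $\nu\nu\nu$, assign two lines $\Lambda_r,\Lambda_{r'}$ to one of the points $w_i$ and the third line to the other point. Then $s=X_r+X_{r'}$, and we get $3\cdot2=6$ simple solutions.

Now suppose that the word contains exactly one plane $H_m$, and assign the two lines to different points $w_i$. After division by $\varepsilon$, the equation of $H_m$ pulls back to
$$t\alpha\,a+t\beta\,b+(s-2X_m+O(t))\,c,$$
where in the limit $\alpha=q_1+X_m^2x_2(w_1)$ and $\beta=q_2+X_m^2x_2(w_2)$. If $s=2X_m$, then (4) gives
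$$\alpha=(X_r-X_m)^2x_2(w_1),\qquad\beta=(X_{r'}-X_m)^2x_2(w_2).$$
Hence $\alpha\beta>0$, and (3) splits into the two real analytic equations
$$s-2X_m+O(t)=\pm2\rho t\sqrt{\alpha\beta}.$$
Together with (4), each has a simple solution. The choices of $m$, of the assignment and of the sign give $3\cdot2\cdot2=12$ sheets. ∎

**Proposition 3.3.** *Theorem 3.1 holds for type $R$.*

*Proof.* Normalize $x_0=c$ and write $x_1=\lambda c+t(q_1a+q_2b)$. The unknowns are $q_1,q_2$ and $x_2(w_1)$.

Evaluate $\ell_m/t$ at the zero of $k_m$ near $w_i$. In the limit, meeting $\Lambda_m$ near $w_i$ becomes $q_i=X_mx_2(w_i)$. Assign two lines to $w_1$ and the third to $w_2$. Since the $X_m$ are distinct, there is a unique simple solution, and it has $x_2(w_1)=0$. There are three such assignments. ∎

**Proposition 3.4.** *Theorem 3.1 holds for type $E$.*

*Proof.* Normalize $x_1=c+\beta'b$ and $x_3(w_1)=1$. Write
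$$x_0=\beta b+\varepsilon s\,c+t\varepsilon^2q\,a,\qquad x_2(w_1)=\varepsilon\eta,$$
with unknowns $s,q,\eta$. Put $(P_m,Q_m)=(X_m\eta+A_m,\ X_m^2\eta+B_m)$. These three points are
$$(0,0),\qquad(\eta-1,\ \eta-2),\qquad(3\eta-4,\ 9\eta-24).$$
The zero of $\ell_m$ near $w_1$ has $c=t\varepsilon(P_m+O(t))$ and $b=O(t^2\varepsilon^2)$. So in the limit, meeting $\Lambda_m$ becomes $Q_m=q+sP_m$.

For the word $\nu\nu\nu$ the three points must be collinear, which means $6\eta^2-23\eta+16=0$. This equation has two irrational real roots, and at each of them the $P_m$ are distinct. We get two simple solutions.

Suppose that the word contains exactly one plane $H_m$. Its equation pulls back to
$$t\varepsilon^2\alpha\,a+(\beta+O(\varepsilon))\,b+\varepsilon(s-2X_m+O(t))\,c,\qquad\alpha=q+2X_mP_m-Q_m.$$
The limit equations are $s=2X_m$ and the two incidence equations. They have a unique simple solution, for which
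$$(\eta,\alpha)=(11/4,\ 3/4),\quad(16/3,\ 16/3),\quad(4/5,\ 36/5)\qquad\text{for }m=1,2,3.$$
In each case $\alpha\beta>0$. So (3) splits into two real equations, analytic in $\sqrt t$. The total is $2+3\cdot2=8$. ∎

The last two types reduce to plane geometry. In the $(X,Y)$-plane, let $a_m=(X_m,X_m^2)$, and let $L_m=Y-2X_mX+X_m^2$ be the tangent to $Y=X^2$ at $a_m$. Note that $L_m(a_r)>0$ for $r\neq m$. We also write $L_m(v)$ for the linear part of $L_m$ evaluated on a vector $v$. A word now selects $a_m$ or $L_m$ for each $m$.

**Lemma 3.5.** *Consider a word containing $j$ lines, $j=0,1,2,3$.*

(a) *It has respectively $1,2,2,1$ simple real solutions among the parabolas with vertical axis. All of them open upwards.*

(b) *Let $v,v'$ be independent vectors whose directions are close to the upward vertical. The word has respectively $1,2,4,4$ simple real solutions $(r,\rho')$, with $\rho'>0$, among the hyperbolas*
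$$\{r+a'v+b'v'\ :\ a'b'=\rho'^2\}.$$
*This remains true for flags close to $(a_m,L_m)$.*

*Summing over the eight words gives $14$ parabolas and $23$ hyperbolas.*

*Proof.* (a) For $j=0$ the solution is $Y=X^2$.

For $j=1$, write the parabola as $L_m=\kappa^2(X-z)^2$. The conditions are $\kappa(X_r-z)=\pm(X_r-X_m)$ for $r\ne m$. Up to a common sign there are two solutions. Both have $\kappa\neq0$, because the distances between the numbers $0,1,3$ are distinct.

For $j\geq 2$, put $\bar X=(X_r+X_{r'})/2$ and $d=(X_r-X_{r'})/2$. The parabolas tangent to $L_r$ and $L_{r'}$ are
$$\tfrac12(L_r+L_{r'})=\kappa(X-\bar X)^2+d^2/\kappa.$$
Passing through $a_m$ gives the distinct positive values $\kappa=1$ and $\kappa=d^2/(X_m-\bar X)^2$. Tangency to $L_m$ gives $\kappa=1$.

(b) We count conics through the points at infinity $v,v'$. If such a real conic is smooth and tangent to $L_m$, then $\rho'^2>0$, by (3) and $L_m(v)L_m(v')>0$.

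For $j=0$ the unique conic is close to $Y=X^2$. It has a branch that is convex upwards, so $\rho'^2>0$.

For $j=1$, restrict the pencil through $v,v',a_r,a_{r'}$ to $L_m$. The member formed by the lines $a_rv$ and $a_{r'}v'$ cuts $L_m$ near $X=X_r$ and $X=X_{r'}$. The member formed by the line at infinity and $a_ra_{r'}$ cuts $L_m$ in two points outside that interval. The two pairs do not interlace, so two real members are tangent to $L_m$, and both are simple solutions. They are smooth, since no node of the pencil lies on $L_m$.

For $j=2$, the conics are $L_rL_{r'}=M^2$, where the linear form $M$ takes the values $\pm\sqrt{L_rL_{r'}}$ at $v,v',a_m$. The radicands are positive, so there are four simple real solutions. They are smooth, since $L_r\cap L_{r'}$ is not collinear with two of these three points.

For $j=3$, the conditions are the linear equations
$$L_m(r)=\pm2\rho'\sqrt{L_m(v)L_m(v')}.$$
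The linear parts satisfy $L_2=\frac23L_1+\frac13L_3$. For equal signs, the determinant is nonzero by the strict Cauchy–Schwarz inequality. For the other signs, it is nonzero because it is so in the vertical limit. We have $\rho'\ne0$ since the lines are not concurrent. Four of the eight sign choices give $\rho'>0$. ∎

**Proposition 3.6.** *Theorem 3.1 holds for types $D$ and $N$.*

*Proof.* Use the plane coordinates $X=x_1/(tx_2)$ and $Y=x_0/(t\varepsilon x_2)$. For a fixed value of $g$ with $x_2\neq0$, our three flags cut out plane flags that tend to $(a_m,L_m)$ as $\varepsilon\to0$. A vector $v$ with $v_0\ne0$ acquires a direction that tends to the vertical.

For type $D$, translate $w$ so that $x_0$ has no linear term. Write
$$f=vw^2+\sqrt t\,uw+tr,\qquad u=(0,u_1),$$
with unknowns $u_1$ and $r\in\mathbb R^2$. Substitute $w=\sqrt t\,\omega$. At $t=0$, the conditions say that the parabola $v\omega^2+u\omega+r$ satisfies the word for the plane flags at $g(0)$.

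For small $\varepsilon$, Lemma 3.5(a) gives $14$ simple solutions, all opening upwards. Since $v_0x_2(0)>0$, each has exactly two real parametrizations of the required form, with opposite values of $u$. This gives $28$ sheets.

For type $N$, write $f=va+v'b+t\,rc$ and $\rho=t\rho'$, with unknowns $r$ and $\rho'$. Substitute $(a,b,c)=(ta',tb',1)$. At $t=0$ we obtain the hyperbola $r+a'v+b'v'$, $a'b'=\rho'^2$, and the plane flags at $g(\text{node})$. Since $v_0v_0'>0$, we may take both vectors to point upwards, after changing the sign of $(a',b')$ if necessary. Lemma 3.5(b) gives $23$ sheets. ∎

## 4. The $5956$ and $4308$ conics

### 4.1. Two groups of three flags

Let $\iota$ be the involution $x_i\leftrightarrow x_{3-i}$. We take the flags $6,7,8$ to be the images of the flags $1,2,3$ under $\iota$. Theorem 3.1 applies to them, with the mirror types $\Pi',R',E',D',N'$.

**Lemma 4.1.** *Two types $\Sigma$ and $\Sigma'$ meet transversally, unless they are $N$ and $N'$.*

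*Proof.* The equations of an unprimed type involve only $f$, with two exceptions: $\rho=0$ for $N$, and $x_2(w_1)=0$ for $R$ and $E$. Symmetrically, the equations of a primed type involve only $g$, apart from $\rho=0$ and one equation on $x_1$.

The equations in $f$, those in $g$, and the at most one equation $\rho=0$ are independent. The shear $x_2\mapsto x_2+\lambda x_3$ fixes $f$ and $\rho$ and preserves every primed type. It changes $x_2(w_1)$ at the rate $x_3(w_1)\ne0$. The mirror shear treats the equation on $x_1$ in the same way. So all six differentials are independent. ∎

Thus $\Sigma\cap\Sigma'$ is a surface in our charts.

**Corollary 4.2.** *Let $x\in\Sigma\cap\Sigma'$. Assume that $\rho(x)>0$, or that exactly one of the two types is $N$ or $N'$. Suppose that two further conditions hold at $x$, and that there are $n$ choices of real local branches of them which meet $\Sigma\cap\Sigma'$ transversally at $x$. Then for $0<t\ll\varepsilon\ll1$ there are at least*
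$$\frac{n\;m(\Sigma)\,m(\Sigma')}{|\operatorname{Aut}x|}$$
*simple real solutions near $x$, counted over all words in the six flags.*

*Proof.* By Lemma 4.1 and Theorem 3.1, each choice of two sheets and of branches gives a transversal real intersection point near $x$. This point has $\rho>0$. Finally, divide by $\operatorname{Aut}x$. ∎

We use the following nine surfaces and their mirror images. In each row, the open conditions are those of the two types. The last three rows have $\rho=0$, and the first three consist of double covers.

| Pair | Map $x$ | Open conditions |
|---|---|---|
| $DD'$ | $(v_0w^2,\ v_1w^2,\ y_2,\ y_3)$ | $v_0y_2>0,\ v_1y_3>0$ |
| $\Pi D'$ | $(0,\ 1-w^2,\ y_2w^2,\ y_3w^2)$ | $y_2\ne0,\ y_3>0$ |
| $RD'$ | $(v_0(1-w^2),\ v_1(1-w^2),\ 0,\ w^2)$ | $v_0\ne0,\ v_1>0$ |
| $ED'$ | $(1,\ w,\ 0,\ \alpha(w-z)^2)$ | $\alpha>0,\ z>0$ |
| $ER'$ | $(1,\ w,\ 0,\ \alpha w^2+\beta w)$ | $\alpha>0,\ \beta\ne0$ |
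| $EE'$ | $(w^2,\ Pw,\ Qw,\ 1)$ | $PQ\ne0$ |
| $\Pi N'$ | $(0,\ c,\ ya+y'b,\ a+b)$ | $yy'>0,\ y\ne y'$ |
| $RN'$ | $(\xi c,\ c,\ yb,\ a+b)$ | $\xi y\ne0$ |
| $EN'$ | $(\beta b,\ c,\ yb,\ a+b)$ | $\beta>0,\ y\ne0$ |

On $DD'$ we use the coordinates $\xi=v_0/v_1$ and $\zeta=y_3/y_2$. On $RD'$ there are two choices for the distinguished zero of $x_0$, namely $w=\pm1$. On $EE'$ the parameters $\pm(P,Q)$ give the same conic.

The two remaining constraints will be among the $\iota$-invariant lines and planes
$$\Lambda(p,q)=\{x_0=px_1+qx_2,\ \ x_3=qx_1+px_2\},\qquad H(\sigma)=\{x_0+x_3=\sigma(x_1+x_2)\},$$
with $0<p<q$. By this invariance, a pair of types and its mirror image contribute equally. The pairs $DD'$ and $EE'$ are their own mirror images.

Substitution gives the following equations for meeting $\Lambda(p,q)$, and for tangency to $H(-7)$ where we need it.

| Pair | Meeting $\Lambda(p,q)$ | Tangency to $H(-7)$ |
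|---|---|---|
| $DD'$ | $(\xi-p)(\zeta-p)=q^2$ | $(\xi+7)(\zeta+7)=0$ |
| $\Pi D'$ | $y_2/y_3=-p/(q^2-p^2)$ | $7y_2+y_3=7$ |
| $RD'$ | $v_0=pv_1$ | $v_0+7v_1\in\{0,1\}$ |
| $ED'$ | $\alpha(1/p-z)^2=q/p$ | $4\alpha(1+7z)=49$ |
| $ER'$ | $\alpha/p+\beta=q$ | $(\beta+7)^2=4\alpha$ |
| $EE'$ | $(pP+qQ)(qP+pQ)=1$ | $49(P+Q)^2=4$ |
| $\Pi N'$ | $y$ or $y'$ equals $-p/(q^2-p^2)$ | |
| $RN'$ | $\xi=p$, or $(\xi-p)(1/y-p)=q^2$ | $\xi=-7$ |
| $EN'$ | $q\beta-p=(q^2-p^2)y$ | |

On a double cover, the condition $\nu$ has two branches, one for each preimage of the point of incidence. We must check that these are real.

- On $DD'$, they are real when that point satisfies $x_0x_2>0$ and $x_1x_3>0$. This holds in particular when $\xi>p$, since all four coordinates of the point then have the same sign.
- On $\Pi D'$ and $RD'$, the points are $(0,q,-p,q^2-p^2)$ and $(p,1,0,q)$. Both correspond to a positive value of $(1-w^2)/w^2$, so the preimages are real and distinct.

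On $RN'$, equation (3) for $H(-7)$ reads $(\xi+7)^2=4\rho^2(1+7y)$. It has two real branches when $1+7y>0$.

### 4.2. Two lines

**Proposition 4.3.** *For the lines $\Lambda(2,3)$ and $\Lambda(1,9)$, the $64$ words in the six flags have at least $5956$ simple real solutions in total.*

*Proof.* We solve the two equations on each surface. Every solution listed is a simple zero of the two equations and satisfies the open conditions.

* **$DD'$.** The equations give $\xi+\zeta=75$ and $\xi\zeta=155$. There are two real solutions, and both have $\xi>2$. Each contributes $4\cdot28^2/2$, for a total of $3136$.
* **$EE'$.** We find $(P+Q)^2=63/375$ and $(P-Q)^2=75/375$. This gives two conics and contributes $2\cdot8^2=128$.
* **$ED'$.** We find $z=(\sqrt6\pm2)/(2\sqrt6\pm2)>0$, and $\alpha>0$. This contributes $2\cdot8\cdot28=448$.
* **$ER'$.** We find $(\alpha,\beta)=(12,-3)$. This contributes $8\cdot3=24$.
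* **$\Pi N'$.** We find $\{y,y'\}=\{-2/5,-1/80\}$. This is one line pair and contributes $18\cdot23=414$.
* **$RN'$.** The point $(\xi,1/y)$ is $(2,82)$, $(1,-7)$, or one of the two points $(\xi,\zeta)$ found for $DD'$. This contributes $4\cdot3\cdot23=276$.
* **$EN'$.** We find $(\beta,y)=(31/39,1/13)$. This contributes $8\cdot23=184$.

The limit maps are distinct, because the types are mutually exclusive. Including mirror images, the total is
$$3136+128+2\,(448+24+414+276+184)=5956. \qquad ∎$$

### 4.3. A line and a plane

**Proposition 4.4.** *For the line $\Lambda(1,9)$ and the plane $H(-7)$, the $64$ words in the six flags have at least $4308$ simple real solutions in total.*

*Proof.* Again all the listed solutions are simple and satisfy the open conditions.

* **$DD'$.** We find $(\xi,\zeta)=(-7,-73/8)$ and its mirror image. The point of incidence is $(-63,9,-8,73)$ or its mirror image, and has the required signs. Each solution contributes $2\cdot28^2/2$, for a total of $1568$.
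* **$EE'$.** We find $(P+Q)^2=64/784$ and $(P-Q)^2=51/784$. This contributes $2\cdot8^2=128$.
* **$\Pi D'$.** We find $(y_2,y_3)=\frac7{73}(-1,80)$. This contributes $2\cdot18\cdot28/2=504$.
* **$RD'$.** We find $v=(1/8,1/8)$. With the two choices of the distinguished zero, this contributes $2\cdot2\cdot3\cdot28/2=168$.
* **$ED'$.** We find $49z^2-350z+13=0$. This has two positive roots, and $\alpha>0$ at both. It contributes $2\cdot8\cdot28=448$.
* **$ER'$.** We find $\beta=-9\pm\sqrt{68}<0$ and $\alpha=9-\beta>0$. This contributes $2\cdot8\cdot3=48$.
* **$RN'$.** We find $(\xi,y)=(-7,-8/73)$, so $1+7y>0$. This contributes $2\cdot3\cdot23=138$.

The total is
$$1568+128+2\,(504+168+448+48+138)=4308. \qquad ∎$$

### 4.4. Proofs of the main results

*Proof of Theorem 1.1.* Perturb the configurations of Propositions 4.3 and 4.4 to general real ones. The numbers of real solutions that we found equal the complex counts (1). Hence every solution of each of the $64$ words is real, in both configurations.

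If $k\ge2$, use the first configuration. If $k=1$, then one of the seven surfaces is a plane, and we use the second. In both cases six constraints remain, and we assign one flag to each. For a line, we take the line of the flag. For a surface, we apply Lemma 2.1.

Summing over words gives exactly the expansion of (2) as the number of simple real solutions. This persists on an open set of real data. ∎

Corollary 1.2 follows, since $2^6\cdot5956=381184$ and $2^6\cdot4308=275712$.

*Proof of Theorem 1.3.* Take the flags $4$ and $5$ to be $\Lambda(2,3)\subset H(5)$ and $\Lambda(1,9)\subset H(10)$. The words selecting both lines have $5956$ real solutions by Proposition 4.3.

For the other words we use only the surface $DD'$. There, tangency to $H(\sigma)$ is $(\xi-\sigma)(\zeta-\sigma)=0$. The three remaining choices give the following points $(\xi,\zeta)$, each together with its mirror image.

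- $\Lambda(2,3)$ and $H(10)$ give $(10,25/8)$.
- $H(5)$ and $\Lambda(1,9)$ give $(5,85/4)$.
- $H(5)$ and $H(10)$ give $(5,10)$.

All these points are simple and satisfy the sign conditions. By Corollary 4.2, they contribute $1568$, $1568$ and $784$.

Thus there are at least $9876$ simple real solutions. Lemma 2.1 turns them into $2^8\cdot9876=2528256$ real conics tangent to eight quadrics. ∎

## 5. Further study

We have not tried to optimize the bound in Theorem 1.3. However, no choice of the flags $4$ and $5$ makes all the sign conditions of Section 4 hold at once.

To see this, write general planes $H_4,H_5$ as $\psi_m(f)+\varphi_m(g)=0$, normalized so that $\varphi_m(0,1)=1$. A real solution on $EE'$ tangent to both planes requires $\psi_m(1,0)>0$ for $m=4,5$, by (3).

On $RD'$, two of the solutions are the vectors $v,v'$ of the basis dual to $\psi_4,\psi_5$. The open conditions require $v_1>0$ and $v_1'>0$. But then the identity
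$$(1,0)=\psi_4(1,0)\,v+\psi_5(1,0)\,v'$$
fails in its second coordinate.

This is a limitation of our construction, not an upper bound for the problem. Whether all $4407296$ conics tangent to eight quadrics can be real remains open, and so does the case of seven quadrics and a line.
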